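\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Equivariant MMP for int-amplified endomorphisms]
{A short proof of the equivariant minimal model program for int-amplified endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
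Let $f$ be an int-amplified endomorphism of a $\Q$-factorial klt projective variety.
Meng proved that an iterate of $f$ descends along a minimal model program ending with a $Q$-abelian variety.
We give a simpler proof of the whole theorem.
It needs neither the Greb--Kebekus--Peternell theorem on quasi-\'etale covers nor any finiteness result for totally invariant subvarieties.
The main point is a direct proof that, in the quasi-\'etale case, a high iterate of $f$ has smooth Galois closure.
\end{abstract}

\subjclass[2020]{14E30, 14E20, 32H50}
\keywords{int-amplified endomorphism, equivariant MMP, $Q$-abelian variety, log discrepancy, trace map}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the base field $k$ is algebraically closed of characteristic zero.

A surjective endomorphism $f$ of a projective variety is called {\it int-amplified} when there is a Cartier divisor $L$ such that both $L$ and $f^*L-L$ are ample.
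A finite surjective morphism of normal varieties is {\it quasi-\'etale} when it has no ramification divisor.
A normal projective variety is {\it $Q$-abelian} when it has a quasi-\'etale cover by an abelian variety.

Our aim is to reprove the main theorem of Meng \cite[Theorem 1.10]{Meng}.
The polarized case is due to Meng and Zhang \cite[Theorem 1.8]{MZ}.

\begin{theorem}\label{main-mmp}
Let $X$ be a $\Q$-factorial klt projective variety with an int-amplified endomorphism $f$.
Then $X$ has a morphism to a $Q$-abelian variety $Y$ and a minimal model program (MMP) over $Y$
$$X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_r=Y,$$
whose $i$-th step is the divisorial contraction, flip or Fano contraction of a $K_{X_i}$-negative extremal ray.
Once $f$ is replaced by a suitable iterate, it induces an endomorphism $f_i$ of every $X_i$, and the following hold.
\begin{itemize}
\item[(1)] When $K_X$ is pseudo-effective, $X=Y$; in particular $X$ is $Q$-abelian.
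\item[(2)] Otherwise, the last step is a Fano contraction. Every $f_i$ is int-amplified, and every fibre of the morphism $X_i\to Y$ is irreducible, rationally connected and of dimension $\dim(X_i)-\dim(Y)$.
\item[(3)] The operators $f^*|_{\N^1(X)}$ and $f_r^*|_{\N^1(Y)}$ are either both diagonalizable over $\C$ or both not.
\end{itemize}
\end{theorem}

Rational connectedness is always tested after extending $k$ to an uncountable algebraically closed field.

Beyond the ordinary MMP, there are two difficulties: to identify the end product $Y$, and to show that extremal rays are periodic.
The next result settles the first one, and also reduces the assertions on all fibres in (2) to the general fibre.
We prove it directly, before knowing that the variety is $Q$-abelian, by comparing two elementary bounds for one log discrepancy.

\begin{theorem}\label{main-open}
Let $f$ be a quasi-\'etale int-amplified endomorphism of a klt projective variety $X$, and let $U\subseteq X$ be a non-empty open subset.
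Then $f^i(U)=X$ for $i\gg1$.
Consequently, the Galois closure of $f^i$ is smooth for $i\gg 1$.
\end{theorem}

The second difficulty is the following statement, known from \cite[\S 8]{Meng}.
We deduce it from the boundedness of a sequence of Euler characteristics.

\begin{theorem}\label{main-ray}
Let $f$ be an int-amplified endomorphism of a $\Q$-factorial klt projective variety $X$, and let $R$ be a $K_X$-negative extremal ray.
Then $(f^s)_*R=R$ for some $s>0$.
\end{theorem}

\begin{remark}[Comparison with earlier proofs]
In \cite[Theorem 5.2]{Meng}, the end product is identified by the method of Nakayama and Zhang \cite[Theorem 3.3]{NZ}.
One forms the infinite tower of Galois closures of the $f^i$, and shows that it is eventually \'etale by \cite[Theorem 1.1]{GKP}.
That theorem rests on the finiteness of local algebraic fundamental groups of klt singularities.
To control the fibres over $Y$, one then lifts $f_r$ to an abelian cover \cite[\S 4]{Meng}.
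Theorem \ref{main-open} replaces the tower, the use of \cite{GKP}, and the lifting.
Matsumura and Zhong \cite{MaZ} recently obtained a structure theorem in the K\"ahler setting from the positivity of the tangent sheaf; their route bypasses the equivariant MMP, but uses maximally quasi-\'etale covers.

For the rays, \cite[Lemma 6.1]{MZ}, \cite[Lemma 8.1]{Meng} and \cite[\S 3]{MZ20} first show that the exceptional locus is periodic.
This is an induction through the singular and ramification loci, in which both the subvariety and the ambient variety change.
Our proof has no such step.
Lastly, a single push-forward formula (Lemma \ref{lem-split}) replaces the Jordan form computation of \cite[Lemma 9.2]{Meng}.

Like the earlier proof, ours relies on the existence of Mori fibre spaces, on Yau's theorem, and on the standard results on rational connectedness.
These are stated in Section \ref{sec-pre}.
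No result about endomorphisms is quoted without proof.
\end{remark}

\begin{remark}[Sources of the ideas]
Kawakami and Totaro \cite{KT} combined the trace map of an int-amplified endomorphism with Fujita vanishing.
Chang and Luo \cite{CL} applied this to ideal sheaves on smooth varieties, and so bounded the degrees of totally periodic subvarieties and the number of contractible rays.
Lemma \ref{lem-chi} is their argument, run on a normal variety for a moving sequence of subsets not yet known to be periodic.
Recovering rays from the linear factors of an intersection polynomial comes from \cite[Lemma 6.2]{MZ}.

Lemmas \ref{lem-lower} and \ref{lem-upper} are well known.
Yoshikawa \cite[\S 3]{Yo} applies a log version of the former to normalized push-forwards of the ramification divisor, in order to construct Calabi--Yau boundaries.
We have not seen the two lemmas played against each other as in Theorem \ref{main-open}.
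The computation of $c_2$ follows \cite{NZ} and \cite{Meng}.
The lifting to a flip, the extension of the map to $Y$, and the openness argument for fibres are adapted from \cite{Zh} and \cite[\S\S 5--6]{MZ}.
\end{remark}

Theorem \ref{main-open} is proved in Section \ref{sec-pe}, Theorem \ref{main-ray} in Section \ref{sec-mmp}, and Theorem \ref{main-mmp} in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

\begin{setup}{\bf Notation and terminology.}
We follow \cite{KM}.
Closed subsets and fibres carry the reduced structure.
We write $\N^1(X)$ for the space of $\R$-Cartier divisors modulo numerical equivalence $\equiv$.
A point counts as an abelian variety, and its identity map as int-amplified.
Results quoted over $\C$ hold over $k$ by the Lefschetz principle.

Let $X$ be normal with $K_X$ being $\Q$-Cartier.
A {\it divisorial valuation} is $w=c\cdot\ord_E$, where $c>0$ and $E$ is a prime divisor on a normal birational model $\mu:X'\to X$.
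Its {\it log discrepancy} is $A_X(w):=c\,(1+\ord_E(K_{X'}-\mu^*K_X))$.
For a $\Q$-Cartier divisor $B$ we put $w(B):=c\cdot\ord_E(\mu^*B)$.
\end{setup}

\begin{setup}\label{set-fin}{\bf Finite morphisms.}
Let $h:X'\to X$ be a finite surjective morphism of normal projective varieties.
Then $h$ satisfies going-down and is open.
Its {\it Galois closure} is the normalization $V$ of $X$ in a Galois closure of $k(X')/k(X)$.
Let $G$ be the Galois group, and let $\tau:V\to X'$ and $\theta=h\circ\tau$ be the natural maps.
If $D$ is a $\Q$-Cartier divisor on $X'$, then $h_*D$ is $\Q$-Cartier, as one sees by taking norms of local equations.
The identity $\theta^*\theta_*=\sum_{\sigma\in G}\sigma^*$, applied to $\tau^*D$, gives
\begin{equation}\label{eq-norm}
\theta^*\Big(\frac{h_*D}{\deg h}\Big)=\frac1{|G|}\sum_{\sigma\in G}\sigma^*\tau^*D .
\end{equation}
In particular, $D\equiv h^*D'$ implies $h_*D/\deg h\equiv D'$.

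Suppose $h$ is quasi-\'etale.
By purity, $h$ is \'etale over the smooth locus $X_{\reg}$.
Hence so is $\theta$, and both $\theta$ and $\tau$ are quasi-\'etale.
If $K_X$ is $\Q$-Cartier, then $K_{X'}=h^*K_X$, each divisorial valuation $w$ of $k(X')$ restricts to a divisorial valuation of $k(X)$, and $A_{X'}(w)=A_X(w|_{k(X)})$.
If $(X,\Delta)$ is klt, then so is $(X',h^*\Delta)$.
See \cite[Proposition 5.20]{KM} and its proof.
\end{setup}

\begin{setup}\label{set-mmp}{\bf The ordinary MMP.}
Let $X$ be a $\Q$-factorial klt projective variety and $\pi:X\to Z$ the contraction of a $K_X$-negative extremal ray $R$.
A $\Q$-divisor $D$ with $D\cdot R=0$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $Z$ \cite[Theorem 3.7]{KM}.
Thus $\pi^*\N^1(Z)$ is the hyperplane $R^\perp$.
The pair $(Z,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$ \cite[Corollary 4.5]{Fu}.
Divisorial contractions, flips and Fano contractions all produce $\Q$-factorial klt projective varieties (\cite[\S\S 3.7--3.8]{KM} and \cite{Fu}).
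For a flip $X\dashrightarrow X^+$, strict transform identifies $\N^1(X)$ with $\N^1(X^+)$.
If $K_X$ is not pseudo-effective, some finite sequence of divisorial contractions and flips leads to a Fano contraction \cite[Corollary 1.3.3]{BCHM}.
\end{setup}

\begin{setup}\label{set-cl}{\bf Other standard results.}
All varieties here are projective.
\begin{itemize}
\item[(a)] (Fujita vanishing, \cite[Theorem 1.4.35]{La}.)
Given a coherent sheaf $\mathcal F$ and an ample Cartier divisor $H$ on $X$, there is an $m$ such that $H^j(X,\mathcal F(D))=0$ for all $j>0$ and all Cartier divisors $D$ with $D-mH$ nef.
\item[(b)] (\cite{Ya}; see \cite[Chapter IV, \S 4]{Ko}.)
Let $V$ be smooth of dimension $n\ge2$, with $K_V\equiv0$ and $c_2(V)\cdot H^{n-2}=0$ for some ample $H$.
Then $V$ has a finite \'etale cover by an abelian variety.
\item[(c)] (\cite[Theorem 5.22]{KM} and \cite[Lemma 8.1]{Ka}.)
If $(Z,\Delta)$ is klt, then $Z$ has rational singularities, and so every rational map from $Z$ to an abelian variety is a morphism.
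\item[(d)] A klt Fano variety is rationally connected \cite{ZhQ}.
So is a variety fibred over a rationally connected base with rationally connected general fibre \cite[Corollary 1.3]{GHS}.
\end{itemize}
\end{setup}

\section{Properties of int-amplified endomorphisms}\label{sec-prop}

Let $f$ be a surjective endomorphism of a normal projective variety $X$ of dimension $n$.
The operator $\varphi:=f^*|_{\N^1(X)}$ is injective and hence bijective.
So an ample class is a pullback, and $f$ is finite.
Both $\varphi$ and $\varphi^{-1}$ preserve the nef cone and the ample cone.
Put $d:=\deg f$.
By \ref{set-fin}, $\varphi^{-1}$ is induced by $f_*/d$.
We keep the notation $n,d,\varphi$ from now on.

The two lemmas below are part of \cite[Theorem 1.1 and Lemma 3.8]{Meng}; we give direct proofs.

\begin{lemma}\label{lem-cri}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] $f$ is int-amplified.
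\item[(2)] $\varphi^{-i}\to0$ as $i\to+\infty$.
\item[(3)] For every ample class $H$ and every $m>0$, the class $\varphi^iH-mH$ is ample for $i\gg1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D\preceq D'$ when $D'-D$ is nef.
Assume (1).
Then $\lambda L\preceq\varphi L$ for some ample $L$ and some $\lambda>1$.
The set $\Omega:=\{D\mid -L\preceq D\preceq L\}$ is a compact neighbourhood of $0$, and $\varphi^{-1}(\Omega)\subseteq\lambda^{-1}\Omega$.
This gives (2).
If (2) holds, then $H-m\varphi^{-i}H$ is ample for $i\gg1$, which gives (3).
If (3) holds, choose an ample Cartier divisor $H$ and $s>0$ with $\varphi^sH-H$ ample.
Then $L:=\sum_{j=0}^{s-1}(f^j)^*H$ shows (1).
\end{proof}

\begin{lemma}\label{lem-lim}
Suppose $f$ is int-amplified.
Let $H$ be an ample Cartier divisor and $\gamma$ a cycle of dimension $e<n$.
Then $d^{-i}\,\gamma\cdot(\varphi^iH)^e\to0$ as $i\to+\infty$.
\end{lemma}

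\begin{proof}
By linearity, let $\gamma$ be a subvariety.
Choose $m$ with $\II_\gamma(mH)$ globally generated.
Then $n-e$ general members of $|mH|$ containing $\gamma$ meet properly, and $\gamma$ is a component of their intersection.
Given $\varepsilon>0$, the class $\varepsilon\varphi^iH-mH$ is ample for $i\gg1$.
For such $i$,
$$0\le\gamma\cdot(\varphi^iH)^e\le(mH)^{n-e}\cdot(\varphi^iH)^e\le\varepsilon^{n-e}(\varphi^iH)^n=\varepsilon^{n-e}d^iH^n,$$
and the lemma follows.
\end{proof}

\section{The case of pseudo-effective $K_X$}\label{sec-pe}

This section proves Theorem \ref{main-open} and identifies the end product of the MMP.
We start with two bounds for log discrepancies, neither of which involves an endomorphism.
The first says that a numerically small divisor on a fixed klt variety is only mildly singular.

\begin{lemma}\label{lem-lower}
Let $X$ be a klt projective variety of dimension $n\ge1$.
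There is a linear form $\ell$ on $\N^1(X)$ such that
$$w(B)\le\ell(B)\,A_X(w)$$
for all effective $\Q$-Cartier $\Q$-divisors $B$ and all divisorial valuations $w$.
\end{lemma}

\begin{proof}
Take a projective log resolution $\mu:X'\to X$ and write $K_{X'}+\Gamma=\mu^*K_X$.
As $X$ is klt, $\Gamma\le(1-\delta)S$ for some reduced simple normal crossing divisor $S$ and some $0<\delta\le1$.
The pair $(X',S)$ is log canonical, that is, $w(S)\le A_{X'}(w)$.
Hence
$$A_X(w)=A_{X'}(w)-w(\Gamma)\ge\delta A_{X'}(w).$$
Fix a very ample divisor $H'$ on $X'$.
The multiplicity of $\mu^*B$ at any point is at most $M:=\mu^*B\cdot H'^{\,n-1}$.
On a smooth variety, an effective $\Q$-divisor of multiplicity less than $1$ everywhere is klt \cite[Proposition 9.5.13]{La}.
So $w(B)\le M A_{X'}(w)$, and $\ell(B):=\delta^{-1}\mu^*B\cdot H'^{\,n-1}$ works.
\end{proof}

In the second bound, what matters is that the constant depends only on the dimension.

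\begin{lemma}\label{lem-upper}
Let $V$ be a normal variety of dimension $n\ge1$ with $K_V$ being $\Q$-Cartier.
Let $v\in V$ be a closed point with maximal ideal $\mm_v$.
Then some divisorial valuation $w$ with centre $v$ satisfies $A_V(w)\le n\,w(\mm_v)$.
\end{lemma}

\begin{proof}
Let $E$ be a prime divisor lying over $v$ on the normalized blowup of $\mm_v$.
Put $w:=\ord_E$ and $b:=w(\mm_v)>0$.
Generators $x_1,\dots,x_N$ of $\mm_v$ define a finite morphism $E\to\mathbb P^{N-1}$.
After renumbering, $w(x_1)=b$ and the functions $y_j:=x_j/x_1$ with $2\le j\le n$ restrict to a transcendence basis of $k(E)$.
If $t$ is a local equation of $E$, then $dt\wedge dy_2\wedge\cdots\wedge dy_n$ generates the canonical sheaf at the generic point of $E$.
Since the characteristic is zero, the form
$$\omega:=dx_1\wedge\cdots\wedge dx_n=x_1^{n-1}\,dx_1\wedge dy_2\wedge\cdots\wedge dy_n$$
has order exactly $(n-1)b+(b-1)=nb-1$ along $E$.
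The canonical divisor $K_V=\operatorname{div}(\omega)$ is effective near $v$.
Thus $A_V(w)=nb-w(K_V)\le nb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-open}]
We may assume $n\ge1$.
Fix $\ell$ as in Lemma \ref{lem-lower}, and an effective Cartier divisor $D$ whose support contains $X\setminus U$.
The effective divisor $B_i:=(f^i)_*D/d^i$ has class $\varphi^{-i}D$.
By Lemma \ref{lem-cri}, $\ell(B_i)<1/n$ for $i\gg1$.
Fix such an $i$, and let $\theta=f^i\circ\tau:V\to X$ be the Galois closure of $f^i$, with group $G$.

Suppose some closed point $x$ lies outside $f^i(U)$, and pick $v\in\theta^{-1}(x)$.
For each $\sigma\in G$, the point $\tau(\sigma(v))$ lies in $f^{-i}(x)\subseteq\Supp D$.
So \eqref{eq-norm} expresses $\theta^*B_i$ as an average of effective Cartier divisors, all of which pass through $v$.
Let $w$ be the valuation given by Lemma \ref{lem-upper}.
Apply Lemma \ref{lem-lower} to the restriction of $w$ along $\theta$; this has log discrepancy $A_V(w)$, because $\theta$ is quasi-\'etale.
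We obtain
$$w(\mm_v)\le w(\theta^*B_i)\le\ell(B_i)\,A_V(w)<\frac1n A_V(w)\le w(\mm_v),$$
which is absurd.
Hence $f^i(U)=X$.

Now take $U=X_{\reg}$.
By purity, $\tau$ is \'etale over $U$, so the open set $\tau^{-1}(U)$ is smooth.
Its image under $\theta$ is $f^i(U)=X$, so it meets every $G$-orbit.
Therefore $V$ is smooth.
\end{proof}

\begin{theorem}\label{thm-qa}
Let $X$ be a klt projective variety with an int-amplified endomorphism $f$.
If $K_X$ is pseudo-effective, then $f$ is quasi-\'etale and $X$ is $Q$-abelian.
\end{theorem}

\begin{proof}
Write $K_X=f^*K_X+R_f$, where $R_f\ge0$ is the ramification divisor.
The class
$$\varphi^{-i}K_X-K_X=\sum_{j=1}^i\varphi^{-j}R_f$$
is effective, and tends to $-K_X$ by Lemma \ref{lem-cri}.
The pseudo-effective cone contains no line, so $K_X\equiv0$.
Then $R_f\equiv0$, and thus $R_f=0$.
By Theorem \ref{main-open}, there is a quasi-\'etale cover $\theta:V\to X$ with $V$ smooth, and $K_V\equiv0$.
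This finishes the proof if $n\le1$.

Let $n\ge2$, let $H$ be an ample Cartier divisor on $X$, and put $\gamma:=\theta_*c_2(V)$.
For $j\ge1$, normalize a dominant component of the fibre product of $\theta$ and $f^j\circ\theta$.
This gives quasi-\'etale morphisms $p,q:W\to V$ with $\theta\circ p=f^j\circ\theta\circ q$; in particular $\deg p=d^j\deg q$.
By purity, $p$ and $q$ are \'etale, so $p^*c_2(V)=c_2(W)=q^*c_2(V)$.
Computing $c_2(W)\cdot(p^*\theta^*H)^{n-2}$ through $p$ and through $q$, we get
$$\gamma\cdot H^{n-2}=d^{-j}\,\gamma\cdot(\varphi^jH)^{n-2}.$$
The right side tends to $0$ by Lemma \ref{lem-lim}.
So $c_2(V)\cdot(\theta^*H)^{n-2}=0$, and we conclude by \ref{set-cl}(b).
\end{proof}

\section{Equivariance of the minimal model program}\label{sec-mmp}

This section proves Theorem \ref{main-ray} and then follows $f$ through one step of the MMP.

\begin{lemma}\label{lem-chi}{\rm(cf.~\cite{KT} and \cite[\S 2]{CL})}
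Let $f$ be an int-amplified endomorphism of a normal projective variety $X$.
Let $E\subseteq X$ be a closed subset, put $E_i:=f^i(E)$, and assume $f^{-i}(E_i)=E$ for all $i\ge0$.
Then, for each ample Cartier divisor $H$, the integers $\chi(E_i,\OO_{E_i}(H))$ form a bounded sequence.
\end{lemma}

\begin{proof}
Put $h:=f^i$.
The trace $h_*\OO_X\to\OO_X$ sends $h_*\II_E$ into $\II_{E_i}$.
Indeed, a local section of $h_*\II_E$ lies in the radical of $\II_{E_i}\cdot h_*\OO_X$.
As $X$ is normal, the non-leading coefficients of its minimal polynomial then lie in $\II_{E_i}$ \cite[Lemma 5.14 and Proposition 5.15]{AM}.
So the trace divided by $\deg h$ splits the inclusion $\II_{E_i}\to h_*\II_E$.
Since $h$ is finite, we get injections
$$H^j(X,\II_{E_i}(H))\hookrightarrow H^j(X,\II_E((f^i)^*H)).$$
The sheaf $\II_E$ does not depend on $i$.
By Lemma \ref{lem-cri}(3) and Fujita vanishing, the right side is zero for all $j>0$ once $i\gg1$.
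Then
$$0\le\chi(X,\II_{E_i}(H))\le h^0(X,\OO_X(H)),$$
and the middle term equals $\chi(X,\OO_X(H))-\chi(E_i,\OO_{E_i}(H))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ray}]
Let $\pi:X\to Z$ be the contraction of $R$, and let $E$ be the union of the curves with class in $R$.
This is the closed set where $\pi$ is not quasi-finite; it may be all of $X$.
Put $e:=\dim(E)$, $E_i:=f^i(E)$ and $R_i:=(f^i)_*R$.

Suppose $f^i(x)\in E_i$.
Then $f^i(x)$ lies on a curve with class in $R_i$.
By going-down, this curve is the image of a curve $C$ through $x$.
As $f_*$ is bijective on numerical classes of $1$-cycles, $[C]\in R$, and so $x\in E$.
Thus $f^{-i}(E_i)=E$.

Choose ample Cartier divisors $L_1,\dots,L_\rho$ forming a basis of $\N^1(X)$, and write $L_t:=\sum t_jL_j$.
The function $t\mapsto\chi(E_i,\OO_{E_i}(L_t))$ on $\mathbb Z^\rho$ is a polynomial of degree $e$.
Its top homogeneous part is $Q_i(L_t)/e!$, where
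$$Q_i(D):=D^e\cdot[E_i]$$
and $[E_i]$ is the sum of the $e$-dimensional components of $E_i$ (see \cite[\S 1.1]{La}).
Such a polynomial is determined by its values on the finite set $\{1,\dots,e+1\}^\rho$.
By Lemma \ref{lem-chi}, these values are integers bounded independently of $i$.
Hence only finitely many polynomials $Q_i$ occur.

Each $Q_i$ is positive on ample classes, and it vanishes on the hyperplane $R_i^\perp$.
Indeed, let $D\in R_i^\perp$, so that $(f^i)^*D\in R^\perp=\pi^*\N^1(Z)$.
Every $e$-dimensional component $F$ of $E$ has $\dim\pi(F)<e$.
So $((f^i)^*D)^e\cdot F=0$, and therefore $D^e\cdot f^i(F)=0$.

A non-zero polynomial vanishes on only finitely many hyperplanes.
It follows that there are only finitely many rays $R_i$.
Since $f_*$ is bijective, $R$ is periodic.
\end{proof}

In the remaining two lemmas, $f$ is a surjective endomorphism of a $\Q$-factorial klt projective variety $X$, and $\pi:X\to Z$ contracts a $K_X$-negative extremal ray $R$ with $f_*R=R$.
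Then $\pi\circ f$ contracts the fibres of $\pi$, so $\pi\circ f=g\circ\pi$ for a surjective endomorphism $g$ of $Z$.
Moreover, $f_*$ multiplies $R$ by a rational number $q>0$.
By \ref{set-mmp}, for every $\Q$-divisor $D$ on $X$ there is a $\Q$-Cartier divisor $M$ on $Z$ with
\begin{equation}\label{eq-q}
f^*D\sim_\Q qD+\pi^*M.
\end{equation}

\begin{lemma}\label{lem-flip}{\rm(cf.~\cite{Zh} and \cite[\S 6]{MZ})}
Suppose $\pi$ is small, with flip $\pi^+:X^+\to Z$.
Then $f$ induces an endomorphism $f^+$ of $X^+$, and the identification $\N^1(X)=\N^1(X^+)$ carries $f^*$ to $(f^+)^*$.
\end{lemma}

\begin{proof}
Let $h:W\to X^+$ be the normalization of $X^+$ in the field extension $f^*:k(X)\to k(X)$.
The normalization of $Z$ in this extension is $g:Z\to Z$.
So there is a birational morphism $\psi:W\to Z$ with $g\circ\psi=\pi^+\circ h$.
Since $g$ and $h$ are finite, $\psi$ is small and $h^*K_{X^+}$ is $\psi$-ample.

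The varieties $X$, $X^+$ and $W$ have the same prime divisors.
The maps $h$ and $f$ come from the same field extension, so $h^*=f^*$ on Weil divisors.
Thus \eqref{eq-q} for $D=K_X$ reads $h^*K_{X^+}\sim_\Q qK_W+\psi^*M$ on $W$.
Hence $K_W$ is $\Q$-Cartier and $\psi$-ample.
By the uniqueness of flips \cite[Corollary 6.4]{KM}, $W=X^+$, and $f^+:=h$ has the required properties.
\end{proof}

The next lemma treats divisorial and Fano contractions together.
It imitates the usual normalization of the tautological class on a projective bundle.

\begin{lemma}\label{lem-split}
Suppose $\pi$ is a divisorial or Fano contraction.
Then $\N^1(X)=\pi^*\N^1(Z)\oplus\R D$ for some eigenvector $D$ of $f^*$.
\end{lemma}

\begin{proof}
We may assume $\dim(Z)>0$.
Put $a:=\dim(X)-\dim(Z)\ge 0$.
For a $\Q$-divisor $D$ on $X$, set
$$P(D):=\pi_*(D^{a+1}).$$
This is a $\Q$-divisor on $Z$ up to $\Q$-linear equivalence, and it is $\Q$-Cartier because $Z$ is $\Q$-factorial.
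Let $D$ be $\pi$-ample.
Then $\pi_*(D^a)=c\,[Z]$ with $c>0$, while $\pi_*(D^j)=0$ for $j<a$ by dimension.
The projection formula gives, for $t\in\Q_{>0}$ and any $\Q$-divisor $M$ on $Z$,
\begin{equation}\label{eq-P}
P(tD+\pi^*M)=t^{a+1}P(D)+(a+1)\,c\,t^aM .
\end{equation}
So, after adding a pullback to $D$, we have $P(D)=0$.
Then
$$g_*P(f^*D)=\pi_*f_*\big((f^*D)^{a+1}\big)=(\deg f)P(D)=0.$$
With $M$ as in \eqref{eq-q}, formula \eqref{eq-P} gives $P(f^*D)=(a+1)cq^aM$.
Hence $g_*M\sim_\Q0$.
Since $g_*$ is invertible on $\N^1(Z)$, we get $M\equiv0$, that is, $f^*D\equiv qD$.
\end{proof}

\section{Proof of Theorem \ref{main-mmp}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main-mmp}]
As long as the canonical divisor is not pseudo-effective, run an MMP ending with a Fano contraction and pass to its base, as in \ref{set-mmp}.
The dimension drops each time.
We obtain a finite sequence
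$$X=X_1\dashrightarrow\cdots\dashrightarrow X_r=Y$$
of $\Q$-factorial klt projective varieties with $K_Y$ pseudo-effective.
By construction, $r=1$ if $K_X$ is pseudo-effective, and otherwise the last step is a Fano contraction.

Suppose $f$ induces an int-amplified endomorphism $f_i$ of $X_i$, where $i<r$.
By Theorem \ref{main-ray}, after iterating $f$ we may assume that $f_i$ fixes the ray of the $i$-th step.
By Lemma \ref{lem-flip} and the paragraph before it, $f_i$ induces a surjective endomorphism $f_{i+1}$ of $X_{i+1}$, and $\N^1(X_{i+1})$ embeds equivariantly in $\N^1(X_i)$.
So $f_{i+1}$ is int-amplified by Lemma \ref{lem-cri}(2).
In this way the whole sequence becomes equivariant.
By Theorem \ref{thm-qa}, $Y$ is $Q$-abelian and $f_r$ is quasi-\'etale.
In particular, (1) holds.

By Lemmas \ref{lem-flip} and \ref{lem-split}, $f^*|_{\N^1(X)}$ is the direct sum of $f_r^*|_{\N^1(Y)}$ and a diagonal operator.
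This gives (3).

It remains to show that the sequence is defined over $Y$, and to describe the fibres.
Let $p_i:X_i\dashrightarrow Y$ be the composite map.
Each step is birational or has connected fibres, so $k(Y)$ is algebraically closed in $k(X_i)$.
We prove the following by descending induction on $i$, the case $i=r$ being trivial:
\begin{itemize}
\item[$(*)_i$] $p_i$ is a morphism, and all its fibres are irreducible and rationally connected of dimension $\dim(X_i)-\dim(Y)$.
\end{itemize}
Assume $(*)_{i+1}$.

\medskip
{\it The $i$-th step is defined over $Y$.}
Only a flip $X_i\to Z\leftarrow X_{i+1}$ needs an argument, and it suffices to show that $Z\dashrightarrow Y$ is a morphism.
Let $T\to Y$ be a quasi-\'etale cover by an abelian variety.
Let $Z'$ be the normalization of $Z$ in the field $k(Z)\otimes_{k(Y)}k(T)$.
Since $X_{i+1}\to Z$ is small and $p_{i+1}$ is equi-dimensional, $Z\dashrightarrow Y$ is a morphism into $Y_{\reg}$ outside a closed subset of codimension at least two.
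There $Z'\to Z$ is the base change of $T\to Y$, and hence is \'etale.
So $Z'\to Z$ is quasi-\'etale, and $Z'$ underlies a klt pair by \ref{set-mmp} and \ref{set-fin}.
By \ref{set-cl}(c), $Z'\dashrightarrow T$ is a morphism.
The graph of $Z\dashrightarrow Y$ is then the image of $Z'$ in $Z\times Y$.
It is finite and birational over the normal variety $Z$, so it is isomorphic to $Z$, as required.

\medskip
{\it General fibres.}
As $k(Y)$ is algebraically closed in $k(X_i)$, all fibres of $p_i$ are connected, and a general one is irreducible of dimension $\dim(X_i)-\dim(Y)$.
If the $i$-th step is birational, a general fibre of $p_i$ is birational to a fibre of $p_{i+1}$.
If it is a Fano contraction, a general fibre of $p_i$ maps onto a fibre of $p_{i+1}$ with klt Fano general fibre.
By \ref{set-cl}(d), in both cases the fibres of $p_i$ over some non-empty open set $U\subseteq Y$ have all the properties in $(*)_i$.

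\medskip
{\it All fibres.}
Let $y\in Y$ be a closed point.
By Theorem \ref{main-open}, $y=f_r^j(u)$ for some $u\in U$ and $j>0$.
The map $f_i^j$ is open and closed, and so is its restriction
$$\bigsqcup_{u'\in f_r^{-j}(y)}p_i^{-1}(u')=f_i^{-j}\big(p_i^{-1}(y)\big)\longrightarrow p_i^{-1}(y).$$
The target is connected, so $p_i^{-1}(u)$ maps onto it.
Thus $p_i^{-1}(y)$ is the image of $p_i^{-1}(u)$ under a finite morphism.
It is therefore irreducible, rationally connected and of the same dimension.
This proves $(*)_i$, and with it (2).
\end{proof}

\end{document}
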